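\documentclass[a4paper,12pt]{article}

\title{Quasi-invariant measures for elementary amenable groups acting on the line: a counterexample and a sharp threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage[top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Homeo}{\mathrm{Homeo}_+}
\newcommand{\Aut}{\mathrm{Aut}}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem*{crit}{Criterion}
\newtheorem*{teoA}{Theorem A}
\newtheorem*{teoB}{Theorem B}
\newtheorem*{teoC}{Theorem C}
\newtheorem*{coro}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{rem}{Remark}

\begin{document}

\maketitle

\begin{abstract}
We construct a two-generated elementary amenable group of homeomorphisms of the line that contains an element without fixed points and has no quasi-invariant Radon measure. This disproves a criterion proposed by Beklaryan, whose validity for amenable groups was left open by Guelman and Rivas. The group has elementary class $\omega+2$, and this is optimal: we extend the theorem of Guelman and Rivas to a family containing every elementary amenable group of smaller class.
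\end{abstract}

%--------------------------------
\section{Introduction}

All homeomorphisms of the line in this note are increasing, and all Radon measures are non-zero. A measure $\mu$ is {\em quasi-invariant} under a set of homeomorphisms if each element $g$ of the set satisfies $g_*\mu=\lambda_g\mu$ for some constant $\lambda_g>0$. We are concerned with the following statement, which Beklaryan \cite{beklaryan} proposed, and later withdrew, as a way to prove that Thompson's group $F$ is not amenable.

\begin{crit}
An action of an amenable group on the line in which some element has no fixed point admits a quasi-invariant Radon measure.
\end{crit}

For polycyclic groups this follows from the work of Plante \cite{plante}. Guelman and Rivas \cite{GR} proved it for the class $\mathcal S$ of groups having a finite normal series whose factors have locally subexponential growth, and left the general case open. The non-amenability of $F$ has recently been proved by other means \cite{openai,KL}, but this does not decide the Criterion. We show that the Criterion is false.

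\begin{teoA}
There is a two-generated group $G=\langle T,a\rangle\le\Homeo(\R)$ with the following properties.
\begin{enumerate}
\item $G=N\rtimes\langle T\rangle$ with $N$ locally solvable. In particular, $G$ is elementary amenable.
\item $T$ has no fixed point, and no Radon measure is quasi-invariant under $G$.
\item $N$ is dense in $\Homeo(\R)$ for the compact-open topology.
\end{enumerate}
\end{teoA}

Our second result enlarges the class $\mathcal S$. By a {\em free subsemigroup} we always mean one of rank two; a group of locally subexponential growth has none. Let $\X_0$ consist of the trivial group. Let $\X_{d+1}$ be the class of groups in which every finitely generated subgroup $L$ has a normal subgroup $K\in\X_d$ such that $L/K$ has no free subsemigroup. No compatibility is required between the subgroups $K$ attached to different subgroups $L$. The class $\X=\bigcup_d\X_d$ is closed under extensions (Lemma \ref{lem class}), so it contains $\mathcal S$.

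\begin{teoB}
Let $G$ be a group in which every finitely generated subgroup has an ascending, possibly transfinite, series of normal subgroups with factors in $\X$. Then every action of $G$ on the line in which some element has no fixed point admits a quasi-invariant Radon measure.
\end{teoB}

Together, the two theorems give the exact point where the Criterion fails in Chou's hierarchy \cite{chou}. Recall that $EG_0$ consists of the finite groups and the abelian groups, that $EG_{\alpha+1}$ consists of the groups obtained from groups in $EG_\alpha$ by one extension or one directed union, and that one takes unions at limit ordinals. The {\em class} of an elementary amenable group is the least $\alpha$ for which it belongs to $EG_\alpha$.

\begin{coro}
The Criterion holds for all elementary amenable groups of class at most $\omega+1$, and fails for a two-generated group of class $\omega+2$.
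\end{coro}

We also give two variants of the construction. The first has the same transitivity as $F$ has on the dyadic rationals of $(0,1)$. The second answers in the negative a question of Brum, Gilabert Vio and Matte Bon \cite{BGM}. They asked whether, for every finitely generated amenable (or elementary amenable) group, the conjugacy relation between minimal actions on the line is {\em smooth}, that is, has a complete Borel invariant with values in a standard Borel space.

\begin{teoC}
\leavevmode
\begin{enumerate}
\item There is a three-generated elementary amenable subgroup of $\Aut(\Q,<)$ that is transitive on increasing $n$-tuples for every $n$.
\item There is a two-generated elementary amenable group for which the conjugacy relation between minimal actions on the line is not smooth.
\end{enumerate}
\end{teoC}

\begin{rem}
Brum, Matte Bon, Rivas and Triestino proved that a minimal action of a finitely generated virtually solvable group on the line is either conjugate to an affine action or {\em laminar}, and in the second case every element has a fixed point \cite{BMRT,BMRTsolv}. By Theorem A, this dichotomy does not extend to finitely generated elementary amenable groups.
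\end{rem}

\begin{rem}
The topological groups $\Homeo(\R)$ and $\Homeo([0,1])$ are isomorphic. Thus Theorem A contradicts the assertion of \cite{akhmedov} that a dense subgroup of $\Homeo([0,1])$ is never elementary amenable. We do not analyse the argument given there. The proof of Theorem A, in \S\ref{sec A}, is elementary and can be checked independently of the rest of this note.
\end{rem}

The building block for Theorem A is the action of a wreath product on its lexicographically ordered base. It goes back to Plante's action of $\Z\wr\Z$ \cite{plante}; see also \cite[Example 8.1.8]{BMRT}. We iterate it infinitely often, in the manner of Cantor's normal form, and $T$ is the map that shifts the levels. Extending an infinitely iterated wreath product by a shift is also the idea behind the groups of Brin \cite{brin} and Navas \cite{navas}.

For Theorem B we use, as in \cite{GR}, ping-pong semigroups and Plante's translation numbers. The new difficulty is that a group in $\X$ does not come with a normal subgroup free of ping-pong. We will only control finitely many conjugates of a subgroup at a time, and for this we keep track of the size of the ping-pong interval.

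\begin{defi}
Two homeomorphisms $u,v$ {\em double} a compact interval $J$ if $u(J)$ and $v(J)$ are disjoint subsets of $J$. A group doubles $J$ if two of its elements do.
\end{defi}

In this situation, two positive words in $u,v$, neither of which is a prefix of the other, also double $J$.

%--------------------------------
\subsection{Existence and uniqueness of measures}
\label{sec measures}

We collect here three variations on classical arguments (compare \cite{plante,GOD}). They are needed only for Theorem B. Note that a homeomorphism without fixed points is, up to inversion, conjugate to $x\mapsto x+1$.

\begin{lem}\label{lem local}
Let $G\le\Homeo(\R)$ contain an element $T$ without fixed points. If every finite subset of $G$ has a quasi-invariant Radon measure, then so does $G$.
\end{lem}

\begin{proof}
Assume $T(x)=x+1$. The $T$-invariant Radon measures with $\mu([0,1))=1$ correspond to the probability measures on $\R/\Z$, so they form a compact space $\mathcal M$ for the vague topology. For each $g\in G$, the condition that $g_*\mu$ be proportional to $\mu$ is closed. So it suffices to find, for each finite set $E\subset G$ containing $T$, a measure in $\mathcal M$ that is quasi-invariant under $E$.

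Let $\mu$ be a Radon measure quasi-invariant under $E$. The masses of the intervals $[n,n+1)$ are positive and form a geometric progression. If $\lambda_T=1$, a multiple of $\mu$ lies in $\mathcal M$. Otherwise one of the two half-lines has finite mass, say $0<\Phi(x):=\mu((-\infty,x))<\infty$. Since $\Phi\circ g^{-1}=\lambda_g\Phi$ for $g\in E$, the Stieltjes measure of $\log\Phi$ is an $E$-invariant Radon measure, and a multiple of it lies in $\mathcal M$.
\end{proof}

A group $P\le\Homeo(\R)$ containing an element without fixed points has a minimal non-empty closed invariant set $\Lambda$ (see the proof of \cite[Proposition 2.1]{GR}). If $\Lambda$ is discrete, its counting measure is an invariant Radon measure. If not, collapsing the gaps of $\Lambda$ gives a continuous, proper, non-decreasing surjection $c:\R\to\R$ that intertwines the action with a minimal one, called its {\em minimal model}. Three things can be transferred through $c$.
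\begin{itemize}
\item An element without fixed points has none in the model, since the fibres of $c$ are compact intervals.
\item An invariant (resp.\ quasi-invariant) Radon measure for the model gives one for $P$, by pushing it forward under the equivariant map $y\mapsto\min c^{-1}(y)$.
\item If $u,v$ double $J$ in the model, then they double $c^{-1}(J)$.
\end{itemize}

\begin{lem}\label{lem dichotomy}
Let $P\le\Homeo(\R)$ contain an element without fixed points and no non-abelian free subgroup. Then either $P$ preserves a Radon measure, or every compact set lies in an interval doubled by $P$.
\end{lem}

\begin{proof}
By the preceding discussion we may assume that $P$ acts minimally. If it also acts freely, then by H\"older's theorem it is conjugate to a group of translations, and we are done. So let $g\in P$ be non-trivial and have a fixed point.

Call a compact interval {\em contractible} if $P$ can send it into every non-empty open set. Take a component of $\R\setminus\mathrm{Fix}(g)$. Powers of $g$ send any compact subinterval of it arbitrarily close to a finite endpoint of the component, so by minimality such a subinterval is contractible. By minimality again, every point has a contractible neighbourhood. Hence
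$$z(x)=\sup\{y>x: [x,y]\text{ is contractible}\}\in(x,+\infty]$$
defines a non-decreasing map commuting with $P$. If $z$ is infinite at one point, then it is infinite on an orbit, hence everywhere. In this case $P$ doubles every non-degenerate compact interval.

Suppose that $z$ is finite. Its image is invariant, hence dense, so $z$ is continuous and onto. The set of points near which $z$ is constant is open, invariant and different from $\R$, hence empty. So $z$ is a homeomorphism without fixed points, and $P$ acts on the circle $\R/\langle z\rangle$. By Margulis' theorem \cite{margulis}, a group of circle homeomorphisms without non-abelian free subgroups preserves a probability measure. The lift of this measure to $\R$ is $P$-invariant.
\end{proof}

\begin{lem}\label{lem unique}
Let $M\le\Homeo(\R)$ be normalized by two homeomorphisms $u,v$ that double an interval $J$. Suppose that some $m\in M$ has no fixed point and satisfies $m(J)\cap J\neq\emptyset$. Then any two $M$-invariant Radon measures are proportional.
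\end{lem}

\begin{proof}
Let $\mu,\nu$ be such measures and put $\rho=\mu+\nu$. Choose $\Phi:\R\to\R$ with $\Phi(y)-\Phi(x)=\rho([x,y))$ for all $x<y$. For $g\in M$, the translation number $\tau(g)=\Phi(g(x))-\Phi(x)$ does not depend on $x$, and $\tau:M\to\R$ is a homomorphism. If $g$ has no fixed point, then $\tau(g)\ne0$, because the $\langle g\rangle$-translates of the half-open interval between $x$ and $g(x)$ cover the line.

Inverting $m$ if necessary, choose $x$ with $x<m(x)$ and both points in $J$. As $w$ runs over the $2^n$ positive words of length $n$ in $u,v$, the intervals $[w(x),wm(x))$ are disjoint subsets of $J$, of $\rho$-mass $\tau(wmw^{-1})>0$. So $\tau$ takes arbitrarily small positive values, and $\tau(M)$ is dense.

If $\tau(g)>0$, then $\rho(\{y\})\le\rho([y,g(y)))=\tau(g)$ for every $y$. Hence $\rho$ has no atoms, and $\Phi$ is a continuous proper surjection with $\rho$-null fibres. The Radon measure $\Phi_*\mu$ is invariant under a dense group of translations, so it is $\kappa$ times the Lebesgue measure for some $\kappa>0$. Therefore $\mu([x,y])=\Phi_*\mu([\Phi(x),\Phi(y)])=\kappa\rho([x,y])$ for all $x<y$. The same argument applies to $\nu$.
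\end{proof}

%--------------------------------
\section{Proof of Theorem A}
\label{sec A}

\noindent{\bf The line.}
For a totally ordered set $Y$, let $\Z[Y]$ be the free abelian group with basis the symbols $t^y$, $y\in Y$, which we call {\em monomials}. We order it by declaring an element positive when the coefficient of its largest exponent is positive. If $Y\subset Y'$, then $\Z[Y]$ is an ordered subgroup of $\Z[Y']$. Put
$$D_0=\emptyset,\qquad D_{n+1}=\Z[D_n].$$
Thus $D_1=\{0\}$ and $D_2=\Z t^0$; we write $1=t^0$. By induction $D_n\subset D_{n+1}$. The union $D=\bigcup_nD_n$ is a countable ordered abelian group satisfying
$$D=\Z[D].$$
Its order is dense: if $x<y$ and $s$ is the largest exponent of $y-x$, then $x<x+t^{s-1}<y$.

The map $x\mapsto t^x$ from $D$ to itself is strictly increasing. Let $X$ be the direct limit of the sequence $D\to D\to\cdots$ formed by this map, and identify $D$ with the first term. Then $X$ is a totally ordered set with an automorphism $T$ such that
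$$T(x)=t^x\quad(x\in D),\qquad X=\bigcup_{k\ge0}T^{-k}(D).$$
The union is increasing. So every finite subset of $X$ is sent to a set of monomials by all large powers of $T$.

Let $p_n=T^n(0)$ for $n\in\Z$. This sequence is increasing, since $p_0=0<1=p_1$. Every $x\in D$ satisfies $t^x>0$, that is, $x>p_{-1}$. Every $x\in D_n$ satisfies $x<p_n$, by induction on $n$, because $p_{n+1}=t^{p_n}$ for $n\geq 0$. Consequently every point of $X$ lies between two terms of the sequence $(p_n)$.

Thus $X$ is a countable dense order without endpoints, and we identify it with $\Q$. Its automorphisms extend uniquely to homeomorphisms of $\R$. Since $p_n\to\pm\infty$ as $n\to\pm\infty$, the homeomorphism $T$ has no fixed point.

\medskip
\noindent{\bf The group.}
Let $\Aut(D,<)$ be the group of all increasing bijections of $D$. For $g\in\Aut(D,<)$ define
$$\sigma(g)\Big(\sum_i n_it^{x_i}\Big)=\sum_i n_it^{g(x_i)}.$$
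Then $\sigma$ is an injective endomorphism of $\Aut(D,<)$, each $\sigma(g)$ is {\em additive}, and $\sigma(g)\circ T=T\circ g$ on $D$. The last identity shows that the formula
\begin{equation}\label{eq extension}
g\big(T^{-k}(x)\big)=T^{-k}\big(\sigma^k(g)(x)\big),\qquad x\in D,\ k\ge0,
\end{equation}
gives a well-defined extension of $g$ to an automorphism of $X$. This extension respects composition, and we use it to regard $\Aut(D,<)$ as a subgroup of $\Homeo(\R)$. By (\ref{eq extension}),
\begin{equation}\label{eq shift}
TgT^{-1}=\sigma(g)\qquad\text{for all }g\in\Aut(D,<).
\end{equation}

Let $A\le\Aut(D,<)$ be the group of translations $\ell_v:x\mapsto x+v$, $v\in D$. Since $\sigma(g)$ is additive,
\begin{equation}\label{eq normal}
\sigma(g)\,\ell_v\,\sigma(g)^{-1}=\ell_{\sigma(g)(v)}.
\end{equation}
We set
$$a=\ell_1,\qquad G=\langle T,a\rangle,\qquad N=\langle T^kAT^{-k}:k\in\Z\rangle.$$

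\medskip
\noindent{\bf Proof of (1).}
By (\ref{eq normal}) we have $\ell_{t^x}=\sigma(\ell_x)\,a\,\sigma(\ell_x)^{-1}$. In view of (\ref{eq shift}), if $G$ contains $\ell_x$ for all $x\in D_n$, then it contains $\ell_v$ for all $v\in D_{n+1}$. Hence $A\le G$, the subgroup $N$ is normal in $G$, and $G=N\langle T\rangle$.

Let $B_n=\langle A,\sigma(A),\dots,\sigma^n(A)\rangle$. For $n\geq1$ we have $B_n=\langle A,\sigma(B_{n-1})\rangle$. By (\ref{eq normal}), the abelian group $A$ is normal in $B_n$, and $B_n/A$ is a quotient of $B_{n-1}$. So $B_n$ is solvable, of derived length at most $n+1$. Every finitely generated subgroup of $N$ is conjugated into some $B_n$ by a power of $T$. Therefore $N$ is locally solvable.

An additive map fixes $0$, so by (\ref{eq extension}) every element of $\Aut(D,<)$ fixes $p_{-k}$ for all $k\ge1$. It follows that every element of $N$ has a fixed point. Hence $N\cap\langle T\rangle$ is trivial.

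\medskip
\noindent{\bf Proof of (2).}
Suppose that a Radon measure $\mu$ is quasi-invariant under $T$ and $a$. The intervals $[p_n,p_{n+1})$ cover $\R$ and are permuted transitively by $\langle T\rangle$, so they all have finite positive mass. The element $a$ fixes $p_{-2}$ and $p_{-1}$, hence $\lambda_a=1$. But $a(p_0)=p_1$, so $a$ sends $[p_{-1},p_0)$ onto $[p_{-1},p_1)$. This forces $\mu([p_0,p_1))=0$, a contradiction.

\medskip
\noindent{\bf Proof of (3).}
On $\Homeo(\R)$, the compact-open topology is that of pointwise convergence on the dense set $X$. So it is enough to prove the following: given $x_1<\dots<x_n$ in $X$ and non-empty disjoint open intervals $U_1<\dots<U_n$, some $g\in N$ satisfies $g(x_i)\in U_i$ for all $i$.

We use induction on $n$, the case $n=0$ being trivial. After applying an element of $N$, we may assume that $x_i\in U_i$ for all $i\ge2$. Choose $y\in X\cap U_1$ and, for $i\ge2$, points $l_i<x_i<r_i$ in $X\cap U_i$. Since $T$ normalizes $N$, we may apply a power of $T$ to all the data and assume that all these points are monomials.

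The translation $\ell_{y-x_1}\in N$ sends $x_1$ to $y$. For $i\ge2$ it sends $x_i$ to $x_i+y-x_1$. The monomials $y$ and $x_1$ are smaller than $x_i$, so this element has leading term $x_i$. It therefore lies between the monomials $l_i$ and $r_i$, and so in $U_i$. This completes the proof of Theorem A. \hfill$\square$

%--------------------------------
\section{Proof of Theorem B}

We first record the algebraic properties of the classes $\X_d$.

\begin{lem}\label{lem class}
Each class $\X_d$ is closed under subgroups, quotients and directed unions, and contains no non-abelian free group. If $N\lhd G$, $N\in\X_d$ and $G/N\in\X_e$, then $G\in\X_{d+e}$.
\end{lem}

\begin{proof}
Closure under subgroups and directed unions is part of the definition. Closure under quotients follows by induction on $d$, since finitely generated subgroups and free subsemigroups can be lifted. If $L$ is free of rank two and $L/K$ has no free subsemigroup, then $K$ is a non-trivial normal subgroup of $L$, hence a non-abelian free group. So the claim about free groups also follows by induction.

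For the last claim we use induction on $e$, the case $e=0$ being trivial. Let $L\le G$ be finitely generated. Its image in $G/N$ has a normal subgroup in $\X_{e-1}$ such that the quotient has no free subsemigroup. The preimage $K$ of this subgroup in $L$ lies in $\X_{d+e-1}$ by induction, and $L/K$ has no free subsemigroup.
\end{proof}

In the next three statements $T$ denotes the translation $x\mapsto x+1$, and a compact interval is called {\em long} if its length is at least $1$.

\begin{lem}\label{lem cross}
Let $m\in\Homeo(\R)$ have a fixed point, and suppose that $m(J)\cap J=\emptyset$ for some long interval $J$. Then $\langle m,TmT^{-1},T^{-1}mT\rangle$ doubles a long interval.
\end{lem}

\begin{proof}
The interval $J$ lies in a component $(p,q)$ of $\R\setminus\mathrm{Fix}(m)$. This component has length greater than $1$ and at least one finite endpoint. By symmetry we assume that $p$ is finite and, inverting $m$ if necessary, that $m(x)>x$ on $(p,q)$. Then $p+1<m(p+1)<q$. Choose $r$ with
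$$\max\{p+2,\,m(p+1)\}<r<q+1.$$
The map $u_n=Tm^{-n}T^{-1}$ fixes $p+1$, and $u_n(r)\to p+1$ as $n\to\infty$. So the images of the long interval $[p+1,r]$ under $u_n$ and $mu_n$ shrink, from the right, to the distinct points $p+1$ and $m(p+1)$ of $[p+1,r)$. For large $n$ these two maps double $[p+1,r]$.
\end{proof}

\begin{lem}\label{lem words}
Let $H$ double $J$, and let $\phi_1,\dots,\phi_k$ be homomorphisms from $H$ to groups without free subsemigroups. Then there are $u,v\in H$ that double $J$ and satisfy $\phi_i(u)=\phi_i(v)$ for all $i$.
\end{lem}

\begin{proof}
By induction, let $u,v$ double $J$ and agree under $\phi_1,\dots,\phi_{k-1}$. There are distinct positive words $w,w'$ in $u,v$ with $\phi_k(w)=\phi_k(w')$. After appending a suitable common letter to both, neither is a prefix of the other. Then $ww'$ and $w'w$ double $J$ and agree under $\phi_k$. Being words of the same length, they also agree under $\phi_1,\dots,\phi_{k-1}$.
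\end{proof}

The next proposition is the main step. Passing to a kernel lowers the index $d$ but may destroy the doubling. We recover the doubling by adding finitely many conjugates, chosen in advance.

\begin{prop}\label{prop main}
Let $G\le\Homeo(\R)$ have no non-abelian free subgroup. Let $E\subset G$ be a finite set that contains $id,T,T^{-1}$ and has no quasi-invariant Radon measure. For $H\le G$ and $d\ge0$ put
$$H_{[d]}=\langle gHg^{-1}:g\in E^d\rangle,$$
where $E^d$ is the set of products of $d$ elements of $E$. If $H$ doubles a long interval, then $H_{[d]}\notin\X_d$.
\end{prop}

\begin{proof}
For $d=0$ this says that $H$ is non-trivial. Assume the statement for $d$ and for all subgroups of $G$. Suppose that $H$ doubles a long interval $J$ and that $H_{[d+1]}\in\X_{d+1}$. We may replace $H$ by the subgroup generated by a pair doubling $J$. Then $H_{[d+1]}$ is finitely generated, so it has a normal subgroup $K\in\X_d$ such that $H_{[d+1]}/K$ has no free subsemigroup.

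Let $M\lhd H$ be the intersection of the kernels of the finitely many homomorphisms
$$\phi_g:H\to H_{[d+1]}/K,\qquad h\mapsto ghg^{-1}K\qquad(g\in E^{d+1}),$$
and let $P=M_{[1]}$. Then $P_{[d]}=M_{[d+1]}$ is contained in $K$, so it belongs to $\X_d$. By the induction hypothesis, $P$ doubles no long interval.

Lemma \ref{lem words} gives $u,v\in H$ doubling $J$ with $u^{-1}v\in M$. This element sends $J$ to a disjoint interval, and its conjugates by $T^{\pm1}$ lie in $P$. By Lemma \ref{lem cross} it has no fixed point. Lemma \ref{lem dichotomy} now shows that $P$ preserves a Radon measure $\mu$.

The conjugate $vu^{-1}\in M$ of $u^{-1}v$ has no fixed point either, and it sends $u(J)\subset J$ to $v(J)\subset J$. By Lemma \ref{lem unique}, every $M$-invariant Radon measure is proportional to $\mu$. For $g\in E$, the group $gMg^{-1}\le P$ preserves $\mu$, so $M$ preserves $(g^{-1})_*\mu$. Hence $\mu$ is quasi-invariant under $E$, a contradiction.
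\end{proof}

\noindent\textbf{Proof of Theorem B.}
Suppose that an action of $G$ has an element $T$ without fixed points and no quasi-invariant Radon measure. By Lemma \ref{lem local} we may assume that $G$ is finitely generated. Let $(G_\alpha)$ be an ascending normal series of $G$ with factors in $\X$.

The group $G$ has no non-abelian free subgroup. Indeed, the first term of the series meeting such a subgroup non-trivially would be of the form $G_{\alpha+1}$. The intersection would be a non-abelian free group embedding in $G_{\alpha+1}/G_\alpha$, contrary to Lemma \ref{lem class}.

As there is no invariant Radon measure, the action has a minimal model, and the model has no quasi-invariant Radon measure either (\S\ref{sec measures}). We replace $G$ by its image in this model, and normalize so that $T(x)=x+1$. The new group still has no non-abelian free subgroup. The first term of the series with non-trivial image provides a non-trivial normal subgroup $N$ of it. This subgroup is a quotient of a factor of the series, so $N\in\X_d$ for some $d$.

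Let $E$ be a finite generating set of $G$ containing $id,T,T^{-1}$. Since $N_{[d]}=N$, Proposition \ref{prop main} shows that $N$ doubles no long interval. The set of points fixed by $N$ is closed, $G$-invariant and different from $\R$, hence empty. So the $N$-orbit of $0$ is unbounded above, and there is $m\in N$ with $m(0)>1$. By Lemma \ref{lem cross}, applied with $J=[0,1]$, the element $m$ has no fixed point. By Lemma \ref{lem dichotomy}, $N$ preserves a Radon measure $\mu$.

On the other hand, Lemma \ref{lem dichotomy} shows that $G$ doubles an interval containing $[0,m(0)]$. By Lemma \ref{lem unique}, every $N$-invariant Radon measure is proportional to $\mu$. Since $N$ is normal, this applies to $g_*\mu$ for every $g\in G$. Thus $\mu$ is quasi-invariant under $G$, a contradiction. \hfill$\square$

\medskip
\noindent\textbf{Proof of the Corollary.}
We have $EG_0\subset\X_1$, so Lemma \ref{lem class} gives $EG_n\subset\X_{2^n}$ for all finite $n$. Hence every finitely generated subgroup of a group in $EG_{\omega+1}$ belongs to $\X$, and Theorem B applies. In Theorem A, the locally solvable group $N$ belongs to $EG_{\omega+1}$, so $G\in EG_{\omega+2}$. Since $G$ violates the Criterion, its class is exactly $\omega+2$. \hfill$\square$

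%--------------------------------
\section{Proof of Theorem C}

We return to the notation of \S\ref{sec A}.

\medskip
\noindent{\bf Proof of (1).}
For $x<y$ in $D$, let $u_{x,y}$ be the additive automorphism of $D$ that sends $t^y$ to $t^y+t^x$ and fixes the other monomials. It preserves leading terms, so it is increasing. These maps generate a unitriangular group $U$ of the kind introduced by McLain \cite{mclain}. Put $W=A\rtimes U$ and $G^+=\langle T,W\rangle\le\Aut(X,<)$.

A finite subset of $W$ involves only finitely many monomials, say $n$, so it generates a group that embeds in the unitriangular integer matrices of size $n+1$. Thus $W$ is locally nilpotent. Moreover, every $\sigma(g)$ normalizes $W$, by (\ref{eq normal}) and the identity
\begin{equation}\label{eq transvection}
\sigma(g)\,u_{x,y}\,\sigma(g)^{-1}=u_{g(x),g(y)}.
\end{equation}
As in \S\ref{sec A}, each group $\langle W,\sigma(W),\dots,\sigma^n(W)\rangle$ is therefore an iterated extension of locally nilpotent groups. The normal closure of $W$ in $G^+$ is a directed union of conjugates of these groups, and the quotient is cyclic. So $G^+$ is elementary amenable.

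Let $x_1<\dots<x_n$ and $y_1<\dots<y_n$ be points of $X$. To send the first tuple to the second we may assume, by induction, that $x_i=y_i$ for $i\ge2$. After applying a power of $T$, we may also assume that all the points are monomials. There is an element of $U$ that sends $x_i$ to $x_i+x_1-y_1$ for each $i\ge2$ and fixes all other monomials. The translation $\ell_{y_1-x_1}$, followed by this element, sends $x_1$ to $y_1$ and fixes $x_2,\dots,x_n$.

It remains to check that $G^+$ equals $\Gamma=\langle T,a,u_{0,1}\rangle$. We know that $A\le\Gamma$. Let
$$V=\{v\in D: v>0,\ u_{0,v}\in\Gamma\}.$$
By (\ref{eq shift}) and (\ref{eq transvection}), $u_{x,y}\in\Gamma$ if and only if $y-x\in V$. For the same reason, $V$ is preserved by every additive element of $\Gamma\cap\Aut(D,<)$. In particular $V$ contains every monomial $t^y=\sigma(\ell_y)(1)$. It is also closed under addition, because the commutator of $u_{x,y}$ and $u_{y,z}$ is $u_{x,z}^{\pm1}$.

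Assume that $V$ contains all positive elements of $D_n$, as it trivially does for $n=1$. A positive element of $D_{n+1}$ has the form $v=kt^y+\sum_ik_it^{x_i}$, with $k\ge1$ and $x_i<y$ in $D_n$. Then $g=\prod_iu_{x_i,y}^{k_i}$ lies in $\Gamma$, so $v=g(t^y)+(k-1)t^y\in V$. Hence $V$ contains all positive elements of $D$, and $U\le\Gamma$. \hfill$\square$

\medskip
\noindent{\bf Proof of (2).}
We use the following result of \cite{BGM}, stated in the introduction of that paper. Suppose that conjugacy between the minimal actions of a countable group on the line is smooth, and let $\varphi$ be a minimal proximal action of the group. If $f_n\in\Homeo(\R)$ satisfy $f_n\varphi(g)f_n^{-1}\to\varphi(g)$ for every $g$, then $f_n\to id$. Here {\em proximal} means that any two points can be brought, by a sequence of group elements, to a common limit in $\R$.

A dense subgroup of $\Homeo(\R)$ acts minimally and proximally. So it suffices to find $b$ such that $\langle T,b\rangle$ is elementary amenable and dense, and such that $T^{-s_n}bT^{s_n}\to b$ for some integers $s_n\to\infty$.

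Put $a_k=T^kaT^{-k}$ for $k\in\Z$. By induction on $k\geq0$, the map $\sigma^k(a)$ fixes $D_k$ pointwise. Hence each point of $X$ is fixed by $a_k$ for all large $k$. Since $1\in D_2$, formula (\ref{eq normal}) also shows that $a_j$ and $a_k$ commute when $|j-k|\ge2$. Call a set $S\subset\Z$ {\em admissible} if it is bounded below and contains no two consecutive integers. For such $S$, the product $b_S=\prod_{k\in S}a_k$ stabilizes at each point and defines an automorphism of $X$. We have $T^jb_ST^{-j}=b_{S+j}$.

We claim that $b_S\in\Homeo(\R)$ depends continuously on the admissible set $S\in\{0,1\}^\Z$. Observe first that
\begin{equation}\label{eq small}
l<y<r\ \text{ in }T^{k+2}(D)\quad\Longrightarrow\quad l<a_k(y)<r\ \text{ and }\ a_k(y)\in T^k(D).
\end{equation}
Indeed, we may take $k=0$. Then $l,y,r$ are monomials greater than $1$, and $a(y)=y+1$. Now let $x\in X$ and $y=b_S(x)$, and take $l<y<r$ in $X$. Choose an integer $R$ so large that $S\subset(-R,\infty)$, that $a_k(x)=x$ for $k>R$, and that $l,y,r\in T^{2-R}(D)$. If an admissible set $S'$ agrees with $S$ on $(-R,R]$, then
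$$b_{S'}(x)=a_{k_j}\cdots a_{k_1}(y),\qquad\text{with }k_1\le-R\text{ and }k_{i+1}\le k_i-2.$$
Repeated use of (\ref{eq small}) gives $l<b_{S'}(x)<r$. This proves the claim.

Let $s_n=10^{n+1}$ and define
$$S_0=\{0\},\qquad S_{n+1}=S_n\cup(S_n+s_n)\cup\{3s_n\},\qquad S=\bigcup_nS_n,\qquad b=b_S.$$
By induction $S_n\subset[0,s_n/3]$. It follows that $S$ is admissible, that $S-s_n\to S$, and that $S-3s_n\to\{0\}$. By the claim, $T^{-s_n}bT^{s_n}\to b$ and $T^{-3s_n}bT^{3s_n}\to a$. The second limit shows that the closure of $\langle T,b\rangle$ contains the group of Theorem A, so $\langle T,b\rangle$ is dense.

Finally, fix $R\ge0$ and choose $n$ with $s_n/2\ge R+2$. The set $S$ is a union of blocks $C_1,C_2,\dots$, each of which is a point or a translate of $S_n$, at mutual distances at least $s_n/2$. So the groups $H_i=\langle a_k:k\in C_i+\{0,\dots,R\}\rangle$ commute with one another. Each of them is conjugate to a subgroup of $B_{s_n+R}$, so their full direct product $\prod_iH_i$ is solvable. Since each point of $X$ is fixed by all but finitely many $H_i$, this product acts on $X$, and its image contains $T^jbT^{-j}$ for $0\le j\le R$. Thus the normal closure of $b$ in $\langle T,b\rangle$ is locally solvable, and $\langle T,b\rangle$ is elementary amenable. \hfill$\square$

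\begin{thebibliography}{99}

\bibitem{akhmedov} {\sc A. Akhmedov.} On dense subgroups of $\Homeo(I)$. Preprint, {\tt lamp.ndsu.edu/\string~akhmedov/densesubgroups.pdf}.

\bibitem{beklaryan} {\sc L. Beklaryan.} The classification theorem for groups of homeomorphisms of the line. Nonamenability of Thompson's group $F$. arXiv:1112.1942, versions 5 and 6.

\bibitem{brin} {\sc M. Brin.} Elementary amenable subgroups of R. Thompson's group $F$. {\em Internat. J. Algebra Comput.} {\bf 15} (2005), 619--642.

\bibitem{BGM} {\sc J. Brum, M. Gilabert Vio, N. Matte Bon.} Groups with classifiable actions on the line. arXiv:2605.13406.

\bibitem{BMRT} {\sc J. Brum, N. Matte Bon, C. Rivas, M. Triestino.} Locally moving groups and laminar actions on the line. arXiv:2104.14678.

\bibitem{BMRTsolv} {\sc J. Brum, N. Matte Bon, C. Rivas, M. Triestino.} Solvable groups and affine actions on the line. arXiv:2209.00091.

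\bibitem{chou} {\sc C. Chou.} Elementary amenable groups. {\em Illinois J. Math.} {\bf 24} (1980), 396--407.

\bibitem{GOD} {\sc B. Deroin, A. Navas, C. Rivas.} {\em Groups, Orders, and Dynamics.} arXiv:1408.5805.

\bibitem{GR} {\sc N. Guelman, C. Rivas.} Quasi-invariant measures for some amenable groups acting on the line. arXiv:1607.05310.

\bibitem{KL} {\sc S.-h. Kim, Y. Lodha.} A note on the proof of nonamenability of $F$. arXiv:2610.18360.

\bibitem{margulis} {\sc G. Margulis.} Free subgroups of the homeomorphism group of the circle. {\em C. R. Acad. Sci. Paris S\'er. I Math.} {\bf 331} (2000), 669--674.

\bibitem{mclain} {\sc D. H. McLain.} A characteristically-simple group. {\em Proc. Cambridge Philos. Soc.} {\bf 50} (1954), 641--642.

\bibitem{navas} {\sc A. Navas.} Quelques groupes moyennables de diff\'eomorphismes de l'intervalle. {\em Bol. Soc. Mat. Mexicana} {\bf 10} (2004), 219--244.

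\bibitem{openai} {\sc OpenAI.} Thompson's group $F$ is nonamenable. Preprint (2026), {\tt github.com/openai/math}.

\bibitem{plante} {\sc J. F. Plante.} Solvable groups acting on the line. {\em Trans. Amer. Math. Soc.} {\bf 278} (1983), 401--414.

\end{thebibliography}
\end{document}
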